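\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{The sharp algebraic connectivity threshold\\ for graphs with given odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Andr\'asfai--Erd\H{o}s--S\'os theorem, a graph with no short odd cycles and large minimum degree is bipartite. Chen, Li, and Wang recently studied the analogous statement for the algebraic connectivity $\mu_2$. They found the optimal threshold for triangle-free graphs and asked for it when the odd girth is at least $2k+1$. We answer this question for every $k\ge2$, proving the following.
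\begin{itemize}
\item Every $n$-vertex graph of odd girth at least $2k+1$ with $\mu_2\ge n/\Lambda_{2k}$ is bipartite, and the constant is optimal. Here $\Lambda_{2k}$ is given by an explicit system of equations, $\Lambda_4=3$, $\Lambda_6=5+2\sqrt2$, $\Lambda_8=11+4\sqrt2$, and $1/\Lambda_{2k}\sim\pi^2/(2k^3)$.
\item We determine the largest algebraic connectivity of a non-bipartite $n$-vertex graph of odd girth at least $2k+1$ up to an additive constant. For triangle-free graphs it is $\frac n3-\sqrt{8n/27}+O(1)$.
\item The threshold forcing a homomorphism to any fixed graph that has an edge and has odd girth at least $2k+1$ is also $1/\Lambda_{2k}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Many results in extremal graph theory say that a sufficiently dense graph without short odd cycles has a simple structure. The \emph{odd girth} of a graph is the least length of an odd cycle in it, and is infinite for bipartite graphs. Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES} proved that an $n$-vertex graph of odd girth at least $2k+1$ and minimum degree above $\frac{2n}{2k+1}$ is bipartite.

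Weaker degree conditions still force a \emph{homomorphism}, that is, an edge-preserving vertex map, to a small graph. Minimum degree above $\frac{3n}{4k}$ forces one to $C_{2k+1}$, by Messuti and Schacht~\cite{MS}. Minimum degree above $\frac{4n}{6k-1}$ forces one to the circular clique $K_{4k/(2k-1)}$, by Lu and Wang~\cite{LW}. Brandt and Thomass\'e~\cite{BT} described the triangle-free graphs of minimum degree above $\frac n3$. See~\cite{ES,BSTW} for targets of bounded order.

The \emph{algebraic connectivity} $\mu_2(G)$ is the second smallest eigenvalue of the Laplacian matrix $L(G)$. It is at most the minimum degree unless $G$ is complete~\cite{F73}. Chen, Li, and Wang used it in place of the minimum degree.

\begin{theorem}[Chen, Li, and Wang~\cite{CLW}]\label{thm:CLW}
An $n$-vertex graph $G$ of odd girth at least $2k+1$ is bipartite in each of the following cases:
\begin{enumerate}[label=(\roman*),nosep]
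\item $k=2$ and $\mu_2(G)\ge\frac n3$;
\item $k\ge3$ and $\mu_2(G)>\frac{4n}{6k-1}$;
\item $k\ge22$ and $\mu_2(G)>\frac{3456n}{k^3}$.
\end{enumerate}
\end{theorem}

They showed that the constant in (i) and the order $k^{-3}$ in (iii) are optimal. For a graph $H$ with at least one edge, they defined $\tau_k(H)$ as the supremum of $\mu_2(G)/|V(G)|$ over all graphs $G$ of odd girth at least $2k+1$ with no homomorphism to $H$. In~\cite[Section~6]{CLW} they asked for the values of $\tau_k(K_2)$, $\tau_k(C_{2k+1})$, and $\tau_k(K_{4k/(2k-1)})$.

We determine all of these values. For an integer $D\ge4$, consider the following equations in positive real numbers $t_0,\dots,t_{D-1},\kappa$, where $t_{-1}=t_D=0$:
\begin{gather}
\arctan t_0+\dots+\arctan t_{D-1}=\pi,\label{eq:angles}\\
t_j(t_{j-1}+t_j)(t_j+t_{j+1})=\kappa(1+t_j^2)\qquad(0\le j\le D-1).\label{eq:rec}
\end{gather}
They have exactly one solution (Proposition~\ref{prop:opt}), and we set
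\[
\Lambda_D:=\frac{t_0+\dots+t_{D-1}}{\kappa},\qquad c_D:=\frac{2}{\sqrt{\kappa t_0}}.
\]

\begin{theorem}\label{thm:main}
For every $k\ge2$, every $n$-vertex graph $G$ of odd girth at least $2k+1$ with $\mu_2(G)\ge n/\Lambda_{2k}$ is bipartite. The constant is optimal, that is, $\tau_k(K_2)=1/\Lambda_{2k}$. Moreover,
\[
\frac{4\sin^2\frac{\pi}{2k+1}}{2k+1}<\frac1{\Lambda_{2k}}<\frac{4\sin^2\frac{\pi}{2k}}{2k}<\frac{\pi^2}{2k^3}.
\]
\end{theorem}

The first three thresholds are $\frac13$, $\frac1{5+2\sqrt2}\approx0.128$, and $\frac1{11+4\sqrt2}\approx0.060$. For the last two, Theorem~\ref{thm:CLW} gives the bounds $\frac4{17}\approx0.235$ and $\frac4{23}\approx0.174$. The constant $3456$ is replaced by the optimal $\frac{\pi^2}2\approx4.93$.

We also find the next term in $n$. Let $M_k(n)$ be the largest algebraic connectivity of a non-bipartite $n$-vertex graph of odd girth at least $2k+1$.

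\begin{theorem}\label{thm:second}
For every fixed $k\ge2$,
\[
M_k(n)=\frac{n}{\Lambda_{2k}}-\frac{2c_{2k}}{\Lambda_{2k}^{3/2}}\sqrt n+O(1).
\]
For large $n$, every graph attaining $M_k(n)$ becomes bipartite after the deletion of a matching.
\end{theorem}

In particular, $M_2(n)=\frac n3-\sqrt{8n/27}+O(1)$, which strengthens Theorem~\ref{thm:CLW}(i) for large $n$. Next, in contrast with the minimum degree, allowing a larger target of the same odd girth does not lower the threshold.

\begin{theorem}\label{thm:hom}
Let $k\ge2$, and let $H$ be a graph of odd girth at least $2k+1$ with at least one edge. Then $\tau_k(H)=1/\Lambda_{2k}$, and the supremum is not attained. This applies to $C_{2k+1}$ and $K_{4k/(2k-1)}$.
\end{theorem}

Theorem~\ref{thm:CLW}(iii) was derived from the bound $\mu_2(G)\le3456n/D^3$ for graphs of diameter $D$. Maximizing $\mu_2$ for given order and diameter was studied earlier by Wang, Kooij, and Van Mieghem~\cite{WKV}, who considered chains of cliques. We need the sharp form of this bound.

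\begin{theorem}\label{thm:diam}
Let $D\ge4$. Every connected $n$-vertex graph $G$ of diameter at least $D$ satisfies $\mu_2(G)<n/\Lambda_D<4\pi^2n/D^3$. For fixed $D$, the maximum of $\mu_2(G)$ over these graphs is $n/\Lambda_D-2c_D\Lambda_D^{-3/2}\sqrt n+O(1)$.
\end{theorem}

A connected non-bipartite graph of odd girth $2k+1$ may have diameter only $k$. Theorems~\ref{thm:second} and~\ref{thm:diam} show that it nevertheless obeys the bound for diameter $2k$. The reason is Lemma~\ref{lem:shift}: vertex weights can be shifted along an eigenfunction, without lowering the algebraic connectivity, until a vertex disappears. Repeating this leads to a nearly bipartite graph, in which the ends of a monochromatic edge are far apart. No structure theorem for dense graphs is used.

The shifting is in the spirit of Motzkin and Straus~\cite{MoS}. The quadratic form that it preserves is of Colin de Verdi\`ere type, and for graphs of polytopes such a shift corresponds to moving the origin; see~\cite{Lov,Izm}. The convexity argument in Lemma~\ref{lem:convex} is of the kind introduced by Kingman~\cite{Kin}. The passage to distance layers, and the use of blow-ups of a cycle with two adjacent singleton parts (for $k=2$), follow~\cite{CLW}.

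\section{Preliminaries}

Throughout, graphs are finite, simple, and have at least two vertices.

\subsection{Weighted graphs and complete blow-ups}

A \emph{weighted graph} $(F,w)$ is a graph $F$ with positive vertex weights $w_v$. Write $w(S)=\sum_{v\in S}w_v$, $|w|=w(V(F))$, and $d_w(v)=w(N_F(v))$. The operator
\[
(L_wf)_v=\sum_{u\sim v}w_u(f_v-f_u)
\]
is self-adjoint for the inner product $\sum_vw_vf_vg_v$. Let $\mu(F,w)$ be its second smallest eigenvalue. It is continuous and homogeneous of degree one in $w$, is positive exactly when $F$ is connected, and equals $\mu_2(F)$ when $w\equiv1$. Put
\begin{align*}
\cE_w(f)&=\sum_{uv\in E(F)}w_uw_v(f_u-f_v)^2,\\
\cV_w(f)&=\sum_{\{u,v\}\subseteq V(F)}w_uw_v(f_u-f_v)^2=|w|\sum_vw_vf_v^2-\Big(\sum_vw_vf_v\Big)^2.
\end{align*}
The Courant--Fischer principle gives
\begin{equation}\label{eq:CF}
\mu(F,w)=\min_{f\text{ non-constant}}\frac{|w|\,\cE_w(f)}{\cV_w(f)}.
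\end{equation}
We say that $f$ has \emph{mean zero} if $\sum_vw_vf_v=0$.

The operator $L_w$ is similar to the symmetric matrix $Q(w)$ with diagonal entries $d_w(v)$, entries $-\sqrt{w_uw_v}$ for $uv\in E(F)$, and zeros elsewhere. For integer weights, the \emph{complete blow-up} of $(F,w)$ replaces each vertex $v$ by an independent set of size $w_v$ and each edge by a complete bipartite graph. Its Laplacian spectrum consists of the spectrum of $Q(w)$ and, for each $v$, of $w_v-1$ copies of $d_w(v)$; see~\cite[Section~2.1]{CLW}.

\begin{lemma}\label{lem:basic}
Let $(F,w)$ be a weighted graph.
\begin{enumerate}[label=(\roman*),nosep]
\item Partition $V(F)$ into at least two non-empty layers $V_1,\dots,V_m$, so that every edge lies within a layer or joins consecutive layers. Then the path $P$ with weights $x_j=w(V_j)$ has $\mu(P,x)\ge\mu(F,w)$.
\item Let $F'$ be a spanning subgraph of $F$ with $w(N_{F'}(v))\le\Delta$ for all $v$. Deleting the edges of $F'$ lowers $\mu(F,w)$ by at most $2\Delta$.
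\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply~\eqref{eq:CF} to functions that are constant on each layer. For (ii), take $f$ of mean zero and use $\sum_{uv\in E(F')}w_uw_v(f_u-f_v)^2\le2\Delta\sum_vw_vf_v^2$.
\end{proof}

The next facts are weighted forms of results of Fiedler~\cite{F73,F75}.

\begin{lemma}\label{lem:path}
Let $(P,w)$ be a weighted path, with vertices numbered in order.
\begin{enumerate}[label=(\roman*),nosep]
\item $\mu(P,w)\le w_j$ for every internal vertex $j$.
\item The eigenvalue $\mu(P,w)$ is simple and has a strictly increasing eigenfunction. Every strictly increasing eigenfunction of $L_w$ belongs to it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a non-zero $f$ of mean zero that vanishes at $j$ and is constant on each side of $j$. Then $\cE_w(f)\le w_j\sum_iw_if_i^2$.

For (ii), an eigenfunction is determined by its first value, so all eigenvalues are simple. Replacing the increments of $f$ by their absolute values preserves $\cE_w(f)$ and does not decrease $\cV_w(f)$. Hence $\mu=\mu(P,w)$ has a non-decreasing eigenfunction $f$. Summing the eigenvalue equations gives $w_jw_{j+1}(f_{j+1}-f_j)=-\mu\sum_{i\le j}w_if_i>0$. Finally, two strictly increasing functions of mean zero have positive inner product, so they cannot belong to different eigenvalues.
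\end{proof}

\subsection{Shifting weights along an eigenfunction}

\begin{lemma}\label{lem:shift}
Let $\mu=\mu(F,w)>0$, and let $f$ be an eigenfunction for $\mu$. For $0\le s\le-1/\min_vf_v$, put $w^s_v=w_v(1+sf_v)$, and let $S$ be the support of $w^s$. Then $|w^s|=|w|$, and $d_{w^s}(v)=\mu$ for every $v\notin S$. If $|S|\ge2$, then $\mu(F[S],w^s)\ge\mu$.
\end{lemma}

\begin{proof}
Since $f$ has mean zero, $|w^s|=|w|$. Put $q_v=(d_w(v)-\mu)/w_v$. The eigenvalue equation reads $\sum_{u\sim v}w_uf_u=q_vw_vf_v$. Therefore
\[
d_{w^s}(v)-\mu=q_vw^s_v\qquad\text{for all $v$ and $s$},
\]
which gives the second claim. For any function $h$, put $g_v=w^s_vh_v$. Then
\[
\cE_{w^s}(h)-\mu\sum_vw^s_vh_v^2=\sum_vq_vg_v^2-2\sum_{uv\in E(F)}g_ug_v.
\]
The quadratic form on the right does not depend on $s$. By the case $s=0$, it is non-negative whenever $\sum_vg_v=0$. Hence the left side is non-negative whenever $\sum_vw_v^sh_v=0$.
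\end{proof}

\section{Graphs of diameter at least $D$}\label{sec:diam}

The aim of this section is Theorem~\ref{thm:diam}. Fix $D\ge4$; implied constants depend only on $D$. Let $P$ be the path on $1,\dots,D-1$. We first minimize $|x|$ over
\[
K=\{x\in(0,\infty)^{D-1}:\ \mu(P,x)\ge1,\ x_1\ge1,\ x_{D-1}\ge1\}.
\]

\subsection{Critical weightings of a path}

Suppose that $f$ is strictly increasing and $L_wf=f$. Then $\mu(P,w)=1$ by Lemma~\ref{lem:path}, the function $f$ has mean zero, and $\cE_w(f)=\sum_jw_jf_j^2$. Put
\[
\Gamma_j=\sum_{i\sim j}w_i(f_j-f_i)^2-f_j^2.
\]
Summing over $j$, and differentiating~\eqref{eq:CF} at a simple eigenvalue, we obtain
\begin{equation}\label{eq:Gamma}
\sum_jw_j\Gamma_j=\cE_w(f),\qquad\frac{\partial\mu(P,w)}{\partial w_j}=\frac{\Gamma_j}{\cE_w(f)}.
\end{equation}
We call such a pair $(w,f)$ \emph{critical} if $\Gamma_j=1$ for all internal $j$, and we then write $\beta_j=1-\Gamma_j$. The eigenvalue equations at the ends give $\beta_1=1+f_1f_2$ and $\beta_{D-1}=1+f_{D-2}f_{D-1}$.

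\begin{lemma}\label{lem:param}
Critical pairs correspond bijectively to the positive solutions of~\eqref{eq:angles} and of the equations~\eqref{eq:rec} with $1\le j\le D-2$, through
\[
\phi_j=-\frac\pi2+\sum_{i=0}^{j-1}\arctan t_i,\qquad f_j=\tan\phi_j,\qquad w_j=\frac{t_{j-1}+t_j}{\kappa}\cos^2\phi_j.
\]
We have $\beta_1,\beta_{D-1}>0$ and $|w|=\kappa^{-1}\sum_jt_j$. The conditions $w_1=1$ and $w_{D-1}=1$ are equivalent to~\eqref{eq:rec} with $j=0$ and $j=D-1$, respectively.
\end{lemma}

\begin{proof}
Let $f$ be strictly increasing with $f_1<0<f_{D-1}$. Put $\phi_j=\arctan f_j$, $\phi_0=-\frac\pi2$, $\phi_D=\frac\pi2$, and $\alpha_j=\phi_{j+1}-\phi_j$. For internal $j$, the conditions $(L_wf)_j=f_j$ and $\Gamma_j=1$ are two linear equations for $w_{j\pm1}$. Their unique solution is
\[
w_{j+1}=\frac{1+f_{j-1}f_j}{(f_{j+1}-f_j)(f_{j+1}-f_{j-1})},\qquad
w_{j-1}=\frac{1+f_jf_{j+1}}{(f_j-f_{j-1})(f_{j+1}-f_{j-1})}.
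\]
So a critical pair has $1+f_jf_{j+1}>0$ for $1\le j\le D-2$. This gives $\beta_1,\beta_{D-1}>0$, and $0<\alpha_j<\frac\pi2$ for $0\le j\le D-1$.

Put $t_j=\tan\alpha_j$, $s_j=t_{j-1}+t_j$, and $u_j=w_j/\cos^2\phi_j$. By the addition formulas, the two displayed equations become
\[
u_{j+1}s_j=t_j+t_j^{-1},\qquad u_{j-1}s_j=t_{j-1}+t_{j-1}^{-1}.
\]
The eigenvalue equation at vertex $1$ is the first of these with $j=1$. The one at vertex $D-1$ is the second with $j=D-1$. Thus $(w,f)$ is critical exactly when
\[
u_{j+1}s_j=u_js_{j+1}=t_j+t_j^{-1}\qquad(1\le j\le D-2).
\]
Equivalently, $u_j/s_j$ is a constant $1/\kappa$, and~\eqref{eq:rec} holds for these $j$. This proves the correspondence.

The claim about $w_1$ follows from $\cos^2\phi_1=t_0^2/(1+t_0^2)$, and the other end is symmetric. Finally, since $\cos\phi_0=\cos\phi_D=0$,
\[
\kappa|w|=\sum_{j=0}^{D-1}t_j(\cos^2\phi_j+\cos^2\phi_{j+1})
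=\sum_{j=0}^{D-1}\Big(t_j+\frac{\sin2\phi_{j+1}-\sin2\phi_j}2\Big)=\sum_{j=0}^{D-1}t_j.\qedhere
\]
\end{proof}

Given a critical pair $(w,f)$ and any positive weighting $x$ of $P$, define a test function $f^x$ by
\[
f^x_1=f_1,\qquad f^x_{j+1}-f^x_j=(f_{j+1}-f_j)\sqrt{\frac{w_jw_{j+1}}{x_jx_{j+1}}}.
\]
Then $\cE_x(f^x)=\cE_w(f)$, and we denote this constant by $\cE$. Put
\[
\Psi(x)=\cV_x(f^x)+\beta_1w_1^2\frac{|x|}{x_1}+\beta_{D-1}w_{D-1}^2\frac{|x|}{x_{D-1}}.
\]

\begin{lemma}\label{lem:convex}
With $z_j=\log\frac{x_jw_1}{w_jx_1}$, we have
\[
\Psi(x)\ge|w|^2+\beta_1w_1\sum_jw_j(e^{z_j}-1-z_j).
\]
In particular, if $\mu(P,x)\ge1$, $x_1\ge w_1$, and $x_{D-1}\ge w_{D-1}$, then $|x|\ge|w|$, with equality only for $x=w$.
\end{lemma}

\begin{proof}
Let $b=\beta_1w_1+\beta_{D-1}w_{D-1}$. By~\eqref{eq:Gamma}, $\cE=|w|-b$, so $\Psi(w)=|w|^2$.

We next show that $\nabla\Psi(w)=0$. Let $R(x,h)=\cV_x(h)-|x|\cE_x(h)$. At $(w,f)$, the derivative of $R$ in $h$ vanishes, and $\partial R/\partial x_j=-|w|\Gamma_j$. Since $\cV_x(f^x)=R(x,f^x)+|x|\cE$, the $j$th partial derivative of $\cV_x(f^x)$ at $w$ is $\cE-|w|\Gamma_j=\beta_j|w|-b$. The other two terms of $\Psi$ contribute $b-\beta_j|w|$, as required.

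All increments of $f$ are positive. Hence each of the three terms of $\Psi$ is a positive combination of monomials in the $x_j^{\pm1/2}$, and so is convex in the variables $\log x_j$. Each term is therefore at least its linearization at $w$ in these variables, and the three linearizations add up to $|w|^2$. The second term equals $\beta_1w_1\sum_jw_je^{z_j}$, so it exceeds its linearization by exactly the stated amount.

Under the further hypotheses, \eqref{eq:CF} gives $\Psi(x)\le|x|(\cE+b)=|x||w|$. Thus $|x|\ge|w|$. Equality forces all $z_j$ to vanish, and then $x=w$.
\end{proof}

\begin{proposition}\label{prop:opt}
The system~\eqref{eq:angles}--\eqref{eq:rec} has exactly one positive solution. Its critical pair $(w,f)$ satisfies $w_j=w_{D-j}\ge1$ and $f_j=-f_{D-j}$, and $w$ is the unique minimizer of $|x|$ over $K$. Moreover,
\[
|w|=\Lambda_D>\frac{D}{4\sin^2(\pi/D)},\qquad c_D=2|f_1|\sqrt{\beta_1}.
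\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}(i), $K$ is a non-empty closed subset of $[1,\infty)^{D-1}$, so a minimizer $w$ exists. Every minimizer has $\mu(P,w)=1$, since otherwise $w_2$ could be lowered. Let $f$ be a strictly increasing eigenfunction.

If $j$ is internal or $w_j>1$, then $\Gamma_j=\max_i\Gamma_i$. Indeed, otherwise by~\eqref{eq:Gamma} we could move a little weight away from $j$ and obtain a minimizer with $\mu>1$. The maximum is positive by~\eqref{eq:Gamma}, and we scale $f$ to make it $1$. Now $(w,f)$ is critical. By Lemma~\ref{lem:param}, $\Gamma_1,\Gamma_{D-1}<1$, and hence $w_1=w_{D-1}=1$. So the system has a solution.

Conversely, every solution gives a critical pair $(w,f)$ with end weights $1$. By Lemma~\ref{lem:convex}, $w$ is the unique minimizer over $K$, and by Lemma~\ref{lem:path}(ii) it determines $f$. This proves uniqueness. The symmetry follows by reversing the path.

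We have $f_1=-1/t_0$ and $f_2=(t_0t_1-1)/(t_0+t_1)$. Thus~\eqref{eq:rec} with $j=0$ gives $\beta_1=\frac{1+t_0^2}{t_0(t_0+t_1)}=\frac{t_0}\kappa$, which yields the formula for $c_D$.

Finally, by Lemma~\ref{lem:param}, the constant sequence $t_j=\tan(\pi/D)$ gives a critical pair with end weights $\frac12$ and total weight $D/(4\sin^2(\pi/D))$. Applying Lemma~\ref{lem:convex} to this pair, with $x=w$, proves the lower bound.
\end{proof}

For $D=2k\le8$, the first halves of $w$ and $f$ are as follows, with $f$ given up to a positive factor. In each case, substitution shows that $L_wf=f$ and that $\Gamma_j$ is constant on the internal vertices.
\[
\begin{array}{c|l|l|l}
D&(w_1,\dots,w_k)&(f_1,\dots,f_k)&\Lambda_D\\\hline
4&(1,\,1)&(-1,\,0)&3\\
6&(1,\,1+1/\sqrt2,\,1+\sqrt2)&(-1-\sqrt2,\,-1,\,0)&5+2\sqrt2\\
8&(1,\,2,\,2+\sqrt2,\,1+2\sqrt2)&(-2,\,-1,\,1-\sqrt2,\,0)&11+4\sqrt2
\end{array}
\]
For $D=4$, the normalization gives $f_1=-1/\sqrt2$ and $\beta_1=1$, so $c_4=\sqrt2$.

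\subsection{Paths with two additional ends}

For the rest of this section, $(w,f)$ is the pair of Proposition~\ref{prop:opt}. We write $\Lambda=\Lambda_D$, $c=c_D$, and $\beta=\beta_1=\beta_{D-1}$. Note that $\Lambda=\cE+2\beta$.

\begin{proposition}\label{prop:ends}
There is a constant $C=C(D)>0$ with the following property. Give the path on $0,\dots,D$ weights $x_0,x_D\ge0$ and $x_1,\dots,x_{D-1}\ge1$, omitting any end of weight zero. Suppose that this weighted path has $\mu\ge1$, and that $\rho:=\sqrt{x_0}+\sqrt{x_D}>0$. Then its total weight $W$ satisfies
\[
W>\Lambda\qquad\text{and}\qquad W\ge\Lambda+c\rho-C\rho^2.
\]
\end{proposition}

\begin{proof}
Let $x=(x_1,\dots,x_{D-1})$ and $h=f^x$. Put
\[
S=\sum_{j=1}^{D-1}x_j(h_j-h_1),\quad S'=\sum_{j=1}^{D-1}x_j(h_{D-1}-h_j),\quad
u=W-\frac{|x|}{x_1},\quad u'=W-\frac{|x|}{x_{D-1}}.
\]
Then $u,u'\ge x_0+x_D>0$. Extend $h$ by $h_0=h_1-p$ and $h_D=h_{D-1}+p'$. Applying~\eqref{eq:CF} and dropping some non-negative terms on the right gives
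\[
W(\cE+x_0x_1p^2+x_Dx_{D-1}p'^2)\ge\cV_x(h)+x_0(|x|p^2+2pS)+x_D(|x|p'^2+2p'S').
\]
Choose $p=S/(x_1u)$ and $p'=S'/(x_{D-1}u')$, and add the identity $2\beta W=\beta(|x|/x_1+|x|/x_{D-1}+u+u')$. We obtain
\begin{equation}\label{eq:ends}
\Lambda W\ge\Psi(x)+\Big(\beta u+\frac{x_0S^2}{x_1u}\Big)+\Big(\beta u'+\frac{x_DS'^2}{x_{D-1}u'}\Big).
\end{equation}
Since $\Psi(x)\ge\Lambda^2$, the excess $\delta=W-\Lambda$ satisfies $\Lambda\delta\ge\beta u>0$.

We will take $C\ge c^2/4$, so that $c\rho-C\rho^2\le1$. We may therefore assume that $\delta\le1$ and $\delta\le c\rho$. In particular, $x\in[1,\Lambda+1]^{D-1}$. Let $\omega=\max_j|z_j|$, with $z_j$ as in Lemma~\ref{lem:convex}. As $\omega$ is bounded, that lemma gives $\Psi(x)\ge\Lambda^2+a\omega^2$ for a constant $a>0$. Also $x_1-1\le u=O(\delta)$, and so $x_j=w_jx_1e^{z_j}=w_j+O(\omega+\delta)$.

By the arithmetic--geometric mean inequality, the two brackets in~\eqref{eq:ends} are at least $2S\sqrt{\beta/x_1}\,\sqrt{x_0}$ and $2S'\sqrt{\beta/x_{D-1}}\,\sqrt{x_D}$. The coefficients of $\sqrt{x_0}$ and $\sqrt{x_D}$ are smooth functions of $x$. At $x=w$ both equal $2\Lambda|f_1|\sqrt\beta=\Lambda c$. Therefore
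\[
\Lambda\delta\ge a\omega^2+\Lambda c\rho-O\big((\omega+\delta)\rho\big)\ge\Lambda c\rho-O(\rho^2),
\]
where the last step completes the square in $\omega$ and uses $\delta\le c\rho$.
\end{proof}

\begin{proposition}\label{prop:constr}
For all large $n$, there is an $n$-vertex complete blow-up $B$ of the path on $0,\dots,D$ whose end parts are single vertices and which satisfies $\mu_2(B)\ge n/\Lambda-2c\Lambda^{-3/2}\sqrt n-O(1)$.
\end{proposition}

\begin{proof}
Define $m>0$ by $\Lambda m+2c\sqrt m=n$, so that
\begin{equation}\label{eq:invert}
m=n/\Lambda-2c\Lambda^{-3/2}\sqrt n+O(1).
\end{equation}
Let $y_1=y_{D-1}=|f_1|/\sqrt\beta$, let $y_2=2c-2y_1$, and let all other $y_j$ be zero. Choose part sizes with sum $n$ such that $n_0=n_D=1$ and $n_j=mw_j+\sqrt m\,y_j+O(1)$ for $1\le j\le D-1$.

With $\sigma=m^{-1/2}$, the weights $x_j=n_j/m$ give $Q(x)=Q_0+\sigma Q_1+O(\sigma^2)$. Here $Q_0=(1)\oplus Q(w)\oplus(1)$, and $Q_1$ is a fixed symmetric matrix. The eigenvalue $0$ of $Q_0$ is simple. Its next eigenvalue is $1$, with eigenspace spanned by $e_0$, $e_D$, and $v=\sum_j\sqrt{w_j}f_je_j$.

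By~\eqref{eq:Gamma}, $v^{\mathsf T}Q_1v=\sum_j\Gamma_jy_j=2c-2\beta y_1=2f_1^2/y_1$. Since $Q(x)_{00}=x_1$ and $Q(x)_{01}=-\sigma\sqrt{x_1}$, we also have $e_0^{\mathsf T}Q_1e_0=y_1$ and $e_0^{\mathsf T}Q_1v=-f_1$, and similarly at the other end. So the quadratic form of $Q_1$ at $\xi_0e_0+\xi v+\xi_De_D$ equals
\[
y_1\big(\xi_0-f_1\xi/y_1\big)^2+y_1\big(\xi_D+f_1\xi/y_1\big)^2\ge0.
\]
By first-order perturbation theory~\cite[Chapter~II]{Kato}, the three eigenvalues of $Q(x)$ near $1$ are $1+\sigma\lambda_i+O(\sigma^2)$, where the $\lambda_i$ are the eigenvalues of the compression of $Q_1$ to this eigenspace. Thus they are at least $1-O(1/m)$.

Hence the path with weights $n_j$ has $\mu\ge m-O(1)$. Every vertex of the path has an internal neighbor, so by Lemma~\ref{lem:path}(i) all weighted degrees are at least $\mu$. Therefore $\mu_2(B)=\mu\ge m-O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diam}}

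\begin{proof}
Give each vertex of $G$ weight $1/\mu$, where $\mu=\mu_2(G)$. Take vertices $u,v$ at distance $D$. For $0\le j\le D-2$, let $V_j$ consist of the vertices at distance $j$ from $u$. Let $V_D=\{v\}$, and let $V_{D-1}$ contain the remaining vertices.

By Lemmas~\ref{lem:basic}(i) and~\ref{lem:path}(i), Proposition~\ref{prop:ends} applies to these layers, with $W=n/\mu$ and $\rho=2/\sqrt\mu$. It gives $n>\Lambda\mu$ and $n\ge\Lambda\mu+2c\sqrt\mu-4C$. The upper bounds now follow from~\eqref{eq:invert} and Proposition~\ref{prop:opt}. The matching lower bound is Proposition~\ref{prop:constr}.
\end{proof}

\section{Non-bipartite graphs of odd girth at least $2k+1$}

We now turn to Theorems~\ref{thm:main} and~\ref{thm:second}. Fix $k\ge2$, let $D=2k$, and keep the constants $\Lambda,c,C$ of Section~\ref{sec:diam}. The letter $w$ again denotes an arbitrary weighting.

\subsection{Nearly bipartite weighted graphs}

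The \emph{defect} of a $2$-coloring $\chi$ of $(F,w)$ is
\[
\max_{v\in V(F)}w\big(\{u\in N_F(v):\chi(u)=\chi(v)\}\big).
\]
Let $\Delta(F,w)$ be the least defect of a $2$-coloring. This definition also makes sense when some weights vanish, and $\Delta(F,w)$ is continuous in $w$.

We use the following form of Proposition~\ref{prop:ends}, with $C'=2\Lambda+2c+4C$. Let $0<\gamma\le\frac14$. Suppose that $x_0,x_D\le\gamma$ are not both zero, and that $x_1,\dots,x_{D-1}$ and the eigenvalue $\mu$ of the path are all at least $1-2\gamma$. Then
\begin{equation}\label{eq:scaled}
W\ge\Lambda+c(\sqrt{x_0}+\sqrt{x_D})-C'\gamma.
\end{equation}
Indeed, dividing the weights by $\nu=1-2\gamma$ gives $W\ge\nu\Lambda+c\sqrt\nu\rho-C\rho^2$, and $\rho\le2\sqrt\gamma\le1$.

Put $g(s)=c\sqrt s-C's$. From now on, fix $\gamma\in(0,\frac14]$ so small that $g$ is strictly increasing on $[0,\gamma]$, and let $\eta=g(\gamma)>0$.

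\begin{lemma}\label{lem:local}
Let $F$ be non-bipartite with odd girth at least $2k+1$. If $\mu(F,w)\ge1$ and $\Delta:=\Delta(F,w)\le\gamma$, then
\[
|w|\ge\Lambda+g(\Delta)+c\min_v\sqrt{w_v}.
\]
\end{lemma}

\begin{proof}
Take a coloring of defect $\Delta>0$, and a vertex $z$ whose set $Z$ of neighbors of its own color has weight $\Delta$. Since $z$ is a neighbor of the same color of each vertex of $Z$, we have $w_z\le\Delta$. Let $B$ be obtained by deleting all monochromatic edges. By Lemma~\ref{lem:basic}(ii), $\mu(B,w)\ge1-2\Delta>0$, so $B$ is connected.

A path in $B$ from $z$ to $y\in Z$ has even length and forms an odd cycle with $yz$. So its length is at least $D$. For $0\le j\le D-2$, let $V_j$ consist of the vertices at distance $j$ from $z$ in $B$. Let $V_D=Z$, and let $V_{D-1}$ contain the rest. These layers of $B$ give a path with $x_0=w_z$, $x_D=\Delta$, and $\mu\ge1-2\Delta$. Its internal weights are at least $1-2\Delta$ by Lemma~\ref{lem:path}(i). Now apply~\eqref{eq:scaled} with $\Delta$ in place of $\gamma$.
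\end{proof}

The next lemma will let us color the vertices that disappear during a shift.

\begin{lemma}\label{lem:ghost}
Let $x$ be a weighting of the path on $1,\dots,D$ with $\mu\ge1-2\gamma$. If $x_1,x_D\ge\gamma$ and $x_1+x_D\ge1$, then $|x|\ge\Lambda+\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}(i), we may lower $x_2$ until $\mu=1-2\gamma$. Choose an eigenfunction $f$ for $\mu$ with $x_1f_1+x_Df_D\ge0$. It is strictly monotone, and after reversing the path if necessary, it is decreasing.

In the shift of Lemma~\ref{lem:shift}, the sum $x_1+x_D$ does not decrease, while $x_D$ decreases to zero. Stop when $x_D=\gamma$. At that moment $x_1\ge1-\gamma$ and $\mu\ge1-2\gamma$, so the internal weights are also at least $1-2\gamma$. Apply~\eqref{eq:scaled} with $x_0=0$.
\end{proof}

\subsection{A stability result}

\begin{proposition}\label{prop:stab}
Let $F$ have odd girth at least $2k+1$. If $\mu(F,w)\ge1$ and $|w|<\Lambda+\eta$, then $\Delta(F,w)<\gamma$.
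\end{proposition}

\begin{proof}
We use induction on $|V(F)|$. The statement is trivial for bipartite $F$, so assume that $F$ is not bipartite.

First scale $w$ down continuously until $\mu=1$, and then perform the whole shift of Lemma~\ref{lem:shift}. This gives a continuous family $(w^s)_{0\le s\le1}$ with $w^0=w$ and $|w^s|<\Lambda+\eta$. For $s<1$, the weights are positive and $\mu(F,w^s)\ge1$. The support $S$ of $w^1$ is a proper subset of $V(F)$, and $d_{w^1}(z)=1$ for all $z\notin S$.

We have $|S|\ge2$, since a triangle-free graph with a vertex adjacent to all others is bipartite. Thus $\mu(F[S],w^1)\ge1$, and by induction $(F[S],w^1)$ has a coloring of defect less than $\gamma$. Let $B$ be obtained from $F[S]$ by deleting the monochromatic edges. Then $\mu(B,w^1)\ge1-2\gamma>0$.

Let $z\notin S$, and let $N^+$ and $N^-$ be its sets of neighbors in the two color classes of $S$. We claim that one of them has $w^1$-weight less than $\gamma$. Suppose not. A path in $B$ from $N^+$ to $N^-$ has odd length and forms an odd cycle with $z$, so its length is at least $D-1$. For $1\le j\le D-1$, let $V_j$ consist of the vertices at distance $j-1$ from $N^+$ in $B$. Let $V_D\supseteq N^-$ contain the rest of $S$. Since $w^1(N^+)+w^1(N^-)=1$, these layers satisfy the hypotheses of Lemma~\ref{lem:ghost}. Hence $|w^1|\ge\Lambda+\eta$, a contradiction.

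Give each $z\notin S$ a color whose weight in its neighborhood is less than $\gamma$. The vertices outside $S$ have weight zero, so this shows that $\Delta(F,w^1)<\gamma$. If $\Delta(F,w^0)\ge\gamma$, then by continuity $\Delta(F,w^s)=\gamma$ for some $s<1$. Lemma~\ref{lem:local} then gives $|w^s|\ge\Lambda+\eta$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:second}}

\begin{proof}
Let $G$ be a non-bipartite $n$-vertex graph of odd girth at least $2k+1$. We may assume that $\mu=\mu_2(G)>0$. Take $w\equiv1/\mu$, so that $\mu(G,w)=1$ and $|w|=n/\mu$.

If $|w|\ge\Lambda+\eta$, then $\mu\le n/(\Lambda+\eta)$, which implies both upper bounds. Otherwise, Proposition~\ref{prop:stab} gives $\Delta(G,w)<\gamma$. We have $\Delta(G,w)=\ell/\mu$ for an integer $\ell\ge1$, and Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:final}
\frac n\mu\ge\Lambda+\frac c{\sqrt\mu}+g\Big(\frac\ell\mu\Big)\ge\Lambda+\frac c{\sqrt\mu}+g\Big(\frac1\mu\Big)>\Lambda.
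\end{equation}
Thus $\mu<n/\Lambda$ and $n\ge\Lambda\mu+2c\sqrt\mu-C'$. By~\eqref{eq:invert}, we obtain $\mu\le n/\Lambda-2c\Lambda^{-3/2}\sqrt n+O(1)$.

For the lower bound, join the two end vertices of the graph in Proposition~\ref{prop:constr}. This does not lower $\mu_2$. The result is a complete blow-up of $C_{2k+1}$, which has odd girth $2k+1$. This proves the formula for $M_k(n)$, and hence $\tau_k(K_2)=1/\Lambda$.

Now let $G$ attain $M_k(n)$, with $n$ large. Then $|w|<\Lambda+\eta$, so~\eqref{eq:final} holds. If $\ell\ge2$, it gives $n\ge\Lambda\mu+(1+\sqrt2)c\sqrt\mu-2C'$, contradicting the formula for $M_k(n)$. Hence $\ell=1$, which means that in some $2$-coloring the monochromatic edges form a matching.

It remains to verify the bounds on $1/\Lambda_{2k}$. The upper bound is in Proposition~\ref{prop:opt}. The lower bound is the inequality $\mu<n/\Lambda$ for $G=C_{2k+1}$, whose algebraic connectivity is $4\sin^2\frac\pi{2k+1}$.
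\end{proof}

\section{Homomorphisms to graphs of odd girth at least $2k+1$}

To prove Theorem~\ref{thm:hom}, we attach a bounded obstruction to a blow-up of the optimal path. Attaching a small graph to a large bipartite one goes back to Hajnal (see~\cite{ErS}), and it is used in~\cite{CLW} for $k=2$ and $H=C_5$. The pigeonhole step is standard for homomorphism thresholds; compare~\cite{BSTW}.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
A graph with no homomorphism to $H$ is not bipartite. By Theorem~\ref{thm:main}, it therefore suffices to construct such graphs $G$, of odd girth at least $2k+1$, with $\mu_2(G)/|V(G)|\to1/\Lambda_{2k}$.

Let $r=|V(H)|+1$. We define a graph $R$ whose vertices have levels in $\{1,\dots,2k-1\}$. Take vertices $a_1,\dots,a_r$ of level $1$, vertices $b_1,\dots,b_r$ of level $2k-1$, and the edges $a_ib_i$. For each ordered pair $i\ne j$, add a path of length $2k-2$ from $a_i$ to $b_j$, whose internal vertices are new and have levels $2,\dots,2k-2$ in order.

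Any two distinct vertices $a_i,a_j$ are joined by a walk of length $2k-1$. A homomorphism from $R$ to $H$ would identify two of them, and so produce a closed walk of length $2k-1$ in $H$. This is impossible.

Let $w$ be the weighting of Proposition~\ref{prop:opt} for $D=2k$. Let $B$ be the complete blow-up of the path on $1,\dots,2k-1$ with parts $V_j$ of size $\lceil mw_j\rceil$, and give the vertices of $V_j$ level $j$. Form $G$ from the disjoint union of $B$ and $R$ by joining each vertex of $R$ of level $j$ to all of $V_j$. Then $G$ has no homomorphism to $H$, and it has $n=(\Lambda_{2k}+o(1))m$ vertices as $m\to\infty$.

We check the odd girth. The graph $G$ becomes bipartite when the edges $a_ib_i$ are deleted, so an odd cycle uses an odd number of them. Regard the levels as points of the cycle $\mathbb Z_{2k-1}$. Each edge changes the level by at most one, and only the edges $a_ib_i$ pass between levels $2k-1$ and $1$. Thus an odd cycle has non-zero winding number, and its length is at least $2k-1$. If equality holds, then in one orientation every step raises the level by one. Such a cycle lies in $R$, and it contains a path from some $a_i$ to $b_i$ along which the levels increase. No such path exists. So $G$ has odd girth at least $2k+1$.

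Finally, all $w_j\ge1$, so $\mu_2(B)\ge(1-o(1))m$ and every vertex of $R$ has at least $m$ neighbors in $B$. Let $A'$ be the adjacency matrix of the edges between $B$ and $R$. Then $L(G)-\big(L(B)\oplus mI\big)+A'$ is positive semidefinite, and $\|A'\|\le\sqrt{|V(R)|\,n}=o(m)$. Weyl's inequality gives $\mu_2(G)\ge(1-o(1))m$, as required.
\end{proof}

\section{Remarks and questions}

\begin{remark}
The system~\eqref{eq:angles}--\eqref{eq:rec} has a geometric meaning. Circumscribe about the unit circle a $D$-gon with tangent lengths $t_0,\dots,t_{D-1}$. Regard the point of tangency between the last and the first corner as an extra vertex. The polygon has area $\sum_jt_j$, and~\eqref{eq:rec} says that each of the $D$ corners spans a triangle of area $\kappa$ with its two neighbors. Thus $\Lambda_D$ is a ratio of areas, and Proposition~\ref{prop:opt} resembles a discrete affine isoperimetric inequality.
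\end{remark}

Theorem~\ref{thm:second} leaves an additive constant undetermined, and our examples suggest the following.

\begin{question}
Is $M_k(n)$ attained by a complete blow-up of $C_{2k+1}$ for every $n\ge2k+1$?
\end{question}

Theorem~\ref{thm:hom} does not cover targets of smaller odd girth. For these we only know that $\tau_k(H)\le1/\Lambda_{2k}$, so the following part of the last problem in~\cite{CLW} is not settled here.

\begin{question}
What is $\tau_k(C_{2\ell+1})$ for $k\ge3$ and $1\le\ell<k$?
\end{question}

\end{document}
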